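# The Calderón problem without asymptotics: $L^p$ potentials on Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Cauchy data of $\Delta_g+V$ on a compact Riemann surface with boundary determine the complex potential $V\in L^p$. Y. Ma proved this for $p>4/3$. Our proof works for every $p>1$. It uses no large parameter, no Carleman estimate and no stationary phase. We push the difference of two potentials forward to a measure on a parabola in $\mathbb C^2$. Equality of the Cauchy data forces this measure to be absolutely continuous on $\mathbb C^2$, so it is zero.

## 1. Introduction

Let $(M,g)$ be a compact connected Riemann surface with nonempty smooth boundary and a smooth conformal metric, and let $\Delta_g=d^*d$. Let $V\in L^p(M;\mathbb C)$ with $p>1$. Since $H^1(M)\subset L^s(M)$ for all $s<\infty$, the symmetric bilinear form

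$$B_V(u,v)=\int_M \big(g(du,dv)+Vuv\big)\,dv_g$$

is bounded on $H^1(M)$. A function $u\in H^1(M)$ solves $(\Delta_g+V)u=0$ in the sense of distributions exactly when $B_V(u,\cdot)$ vanishes on $H^1_0(M)$. Its normal derivative is then defined by $\langle\partial_\nu u,v|_{\partial M}\rangle=B_V(u,v)$. The Cauchy data set is

$$\mathcal C_V=\{(u|_{\partial M},\partial_\nu u): u\in H^1(M),\ (\Delta_g+V)u=0\}\subset H^{1/2}(\partial M)\times H^{-1/2}(\partial M).$$

**Theorem.** *Let $V_1,V_2\in L^p(M;\mathbb C)$ with $p>1$. If $\mathcal C_{V_1}=\mathcal C_{V_2}$, then $V_1=V_2$ almost everywhere.*

No assumption is made on the Dirichlet spectrum. Since $M$ is compact, we may and do take $p<\infty$.

### Previous results

The problem goes back to Calderón [5]. In the plane, Nachman [13] solved it for potentials of conductivity type. Bukhgeim [4] treated general $C^1$ potentials by introducing solutions with quadratic phases. His method was extended to $L^p$ with $p>2$ by Imanuvilov–Yamamoto [11] and Blåsten–Imanuvilov–Yamamoto [2], and to $p>4/3$ by Blåsten–Tzou–Wang [3]. On Riemann surfaces, Guillarmou and Tzou [10] proved uniqueness for $C^{1,\alpha}$ potentials, even with partial data.

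The best results known to me for unbounded potentials are the following.

* **Surfaces, $p>4/3$: Ma [12, Theorem 1.1].** The proof uses two families of complex geometrical optics solutions, $L^p$ Carleman estimates, and holomorphic amplitudes depending on a parameter. It first shows that $V_1-V_2\in L^2$ and then applies stationary phase in $L^2$. The range $1<p\le 4/3$ is posed there as an open question.
* **Smooth planar domains, $p>1$: Cârstea and Wang [6].** The proof uses decay estimates for oscillatory Cauchy transforms to discard the tail of the Born series. It averages over the centre of the phase and treats the remaining terms by kernel bounds, oscillatory cancellation and duality.
* **Lipschitz planar domains, $p>1$: Feizmohammadi [8].** This independent proof uses Nachman's estimates and $\bar\partial$-equation at large frequencies. It adds an annular frequency estimate and a Carleman argument for Hilbert-space-valued unique continuation.

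The last two results date from September 2026. Both assume that zero is not a Dirichlet eigenvalue.

### What is new

The main contribution is the proof. It gives Ma's theorem in full and, with no extra work, the range $1<p\le4/3$, which to my knowledge is new on surfaces. It also gives the uniqueness theorems of [6] and [8]; see the final remark.

Fix a nonconstant holomorphic function $f$. For *every* $\xi\in\mathbb C^2$ we construct a solution

$$e^{\xi_1f+\xi_2f^2}\big(1+r(x,\xi)\big),$$

where $r(x,\cdot)$ is the Fourier transform of a function in $L^1(\mathbb C^2)$. We never need $r$ to be small. Alessandrini's identity then says that the push-forward of $(V_1-V_2)\,dv_g$ under $(f,f^2)$ has an $L^1$ density on $\mathbb C^2$. This measure is carried by a parabola, so it vanishes.

Thus no parameter tends to infinity, no decay estimate is proved, and no Born term is treated separately. Curvature of the phase enters through one $2\times2$ Jacobian. In constructing the solutions, the hypothesis $p>1$ enters only through one use of the inequalities of Young and Hölder. We use textbook analysis and no result from the literature on inverse problems.

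Several ingredients are borrowed. Quadratic phases and the operator $S$ of Section 4 come from Bukhgeim [4], and holomorphic phases on surfaces from [10, 12]. Splitting an integral operator into a small part and a finite-rank part is Schmidt's method [14]. The smoothing effect of convolving two measures on a curved surface is familiar from Fourier restriction theory [7], and a related nondegeneracy of signed sums of quadratic phases is used in [6]. The principle that the nonlinear terms are more regular than the linear term underlies the recovery of singularities [15]. The last step is a version of Calderón's argument for the linearized problem [5].

## 2. Preliminaries

### Global derivatives

Attach a collar to $M$ and extend $g$. This places $M$ in a connected noncompact Riemann surface $X$. We use two classical facts about such a surface [9, §26]:

* the holomorphic functions on $X$ separate points;
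* there is a nowhere vanishing holomorphic $1$-form $\omega$ on $X$.

The local primitives $z$ of $\omega$ are holomorphic coordinates, and locally any two differ by a constant. Hence $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$ and Lebesgue measure in $z$ are globally defined. We denote points of $X$ by $x,y,t$, and this area measure by $dx,dy,dt$.

Write $g=\rho|\omega|^2$ with $\rho>0$ smooth. Then $dv_g=\rho\,dx$ and $\Delta_g=-4\rho^{-1}\partial\bar\partial$. The Schrödinger equation becomes

$$\partial\bar\partial u=qu,\qquad q=\rho V/4\in L^p(M).$$

### Alessandrini's identity

Suppose $\mathcal C_{V_1}=\mathcal C_{V_2}$ and put $q_j=\rho V_j/4$. If $u_j\in H^1(M)$ solves $\partial\bar\partial u_j=q_ju_j$ for $j=1,2$, then, as in [1],

$$\int_M(q_1-q_2)\,u_1u_2\,dx=0. \tag{1}$$

Indeed, let $\tilde u$ be a solution for $V_2$ with the same Cauchy data as $u_1$. Equality of the normal derivatives gives $B_{V_1}(u_1,u_2)=B_{V_2}(\tilde u,u_2)$. The right side equals $B_{V_2}(u_1,u_2)$, because $\tilde u-u_1\in H_0^1(M)$ and $u_2$ is a solution for $V_2$. This proves (1).

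### A Cauchy kernel

Choose a compact connected smoothly bounded $M'\subset X$ containing $M$ in its interior. Let $G$ be the Dirichlet Green function of the Laplacian $-4\partial\bar\partial$ on $M'$. We recall its standard properties. It is smooth off the diagonal, the function $G(x,y)+\frac1{2\pi}\log|z(x)-z(y)|$ is smooth near interior points of the diagonal, and the Green operator maps $L^2(M')$ to $H^2(M')$.

Put $K(x,y)=-4\partial_xG(x,y)$. On $M\times M$ this kernel is smooth off the diagonal, and near the diagonal

$$K(x,y)=\frac1{\pi\,(z(x)-z(y))}+\text{a smooth function}. \tag{2}$$

Define

$$Th(x)=\int_MK(x,y)h(y)\,dy,\qquad \overline Th(x)=\int_M\overline{K(x,y)}\,h(y)\,dy.$$

The properties of $G$ give, with derivatives taken as distributions in the interior of $M$,

$$\bar\partial\, Th=h=\partial\,\overline Th\quad\text{for } h\in L^1(M),\qquad T\big(L^2(M)\big)\subset H^1(M). \tag{3}$$

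**Lemma 1.** *Let $q\in L^p(M)$ with $1<p<\infty$. Then $H(t)=\int_M|K(t,y)q(y)|\,dy$ belongs to $L^{2p}(M)$. Moreover, the functions*

$$k_x(t,y)=K(x,t)\,\overline{K(t,y)}\,q(y)$$

*define a continuous map $x\mapsto k_x$ from $M$ to $L^1(M\times M)$.*

*Proof.* Let $a$ be the exponent conjugate to $2p$. Then $a<2$, so $1/z\in L^a_{\rm loc}(\mathbb C)$. Since $\frac1a+\frac1p=1+\frac1{2p}$, formula (2) and Young's inequality in finitely many charts give $H\in L^{2p}$.

By (2) and the continuity of translations in $L^a$, the map $x\mapsto K(x,\cdot)$ is continuous from $M$ to $L^a(M)$. Hölder's inequality now gives $k_x\in L^1$ and

$$\|k_x-k_{x'}\|_{L^1}\le\|K(x,\cdot)-K(x',\cdot)\|_{L^a}\,\|H\|_{L^{2p}}.\qquad\square$$

## 3. The parabola and the Wiener algebra

Fix a nonconstant holomorphic function $f$ on $X$. For $\xi,\zeta\in\mathbb C^2$ write $\xi\cdot\zeta=\xi_1\zeta_1+\xi_2\zeta_2$. Put

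$$\gamma=(f,f^2):X\to\mathbb C^2,\qquad \Phi_\xi=\xi\cdot\gamma,\qquad e_\xi=e^{\Phi_\xi-\overline{\Phi_\xi}}=e^{2i\operatorname{Im}(\xi\cdot\gamma)}.$$

For a finite complex measure $\mu$ on $\mathbb C^2$, set

$$\widehat\mu(\xi)=\int e^{2i\operatorname{Im}(\xi\cdot\zeta)}\,d\mu(\zeta).$$

Up to an invertible real-linear change of $\xi$, this is the usual Fourier transform on $\mathbb R^4$. In particular, $\widehat\mu$ determines $\mu$.

The *Wiener algebra* is

$$A=\{\widehat F:F\in L^1(\mathbb C^2)\},\qquad\|\widehat F\|_A=\|F\|_{L^1}.$$

It is a Banach algebra under pointwise multiplication. Its elements vanish at infinity, and evaluation at each $\xi$ is continuous on $A$.

Multiplying $\widehat F$ by $e^{2i\operatorname{Im}(\xi\cdot\zeta)}$ translates $F$ by $\zeta$. Translations are isometric and strongly continuous on $L^1$, which has the following consequence. Let $N$ be $M$ or $M\times M$, let $\sigma:N\to\mathbb C^2$ and $r:N\to A$ be continuous, and let $h\in L^1(N)$. Then the following function of $\xi$ belongs to $A$, with

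$$\Big\|\int_N h(s)\,e^{2i\operatorname{Im}(\xi\cdot\sigma(s))}\,r(s,\xi)\,ds\Big\|_A\le\|h\|_{L^1}\,\sup_{s\in N}\|r(s,\cdot)\|_A. \tag{4}$$

Indeed, the integrand is $h$ times a continuous $A$-valued function, so the integral converges in $A$ as a Bochner integral.

Our space of remainders is $\mathcal R=C(M;A)$. Let $\mathcal W=C(M)\oplus\mathcal R$ be the space of functions

$$w(x,\xi)=b(x)+r(x,\xi),\qquad b\in C(M),\quad r\in\mathcal R,$$

with norm $\|w\|=\|b\|_\infty+\sup_x\|r(x,\cdot)\|_A$. The decomposition is unique because $A$ contains no nonzero constant. The space $\mathcal W$ is a Banach algebra, and $\mathcal R$ is a closed ideal in it. We regard $A$ as the set of elements of $\mathcal R$ that do not depend on $x$.

The next lemma is the key point.

**Lemma 2.** *For $k\in L^1(M\times M)$ and $w\in\mathcal W$, the function*

$$L_kw(\xi)=\iint_{M\times M}k(t,y)\,\overline{e_\xi(t)}\,e_\xi(y)\,w(y,\xi)\,dt\,dy$$

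*belongs to $A$, and $\|L_kw\|_A\le\|k\|_{L^1}\|w\|$.*

*Proof.* Put $\sigma(t,y)=\gamma(y)-\gamma(t)$, so that $\overline{e_\xi(t)}e_\xi(y)=e^{2i\operatorname{Im}(\xi\cdot\sigma(t,y))}$. For $w\in\mathcal R$ the claim is (4). It remains to treat $w=b\in C(M)$.

In this case $L_kb=\widehat\mu$, where $\mu$ is the push-forward of $k(t,y)b(y)\,dt\,dy$ under $\sigma$. The total variation of $\mu$ is at most $\|k\|_{L^1}\|b\|_\infty$. So it suffices to show that $\mu$ is absolutely continuous.

With $f'=\partial f$, the complex Jacobian of $\sigma:X\times X\to\mathbb C^2$ is

$$\det\begin{pmatrix}-f'(t)&f'(y)\\-2f(t)f'(t)&2f(y)f'(y)\end{pmatrix}=2f'(t)f'(y)\big(f(t)-f(y)\big).$$

This is nonzero almost everywhere, because the zeros of $f'$ and the level sets of $f$ are discrete. Hence, apart from a null set, $X\times X$ is covered by countably many open sets on each of which $\sigma$ is a diffeomorphism onto its image. The preimage under $\sigma$ of a null set is therefore null, and $\mu$ is absolutely continuous. $\square$

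## 4. Solutions for every $\xi$

**Proposition 3.** *Let $q\in L^p(M)$ with $1<p<\infty$. There is $w\in1+\mathcal R$ such that, for every $\xi\in\mathbb C^2$, the function $u=e^{\Phi_\xi}w(\cdot,\xi)$ belongs to $H^1(M)$ and solves $\partial\bar\partial u=qu$.*

*Proof.* With $k_x$ as in Lemma 1, define $Sw(x,\xi)=L_{k_x}w(\xi)$. By Lemmas 1 and 2, $S$ is a bounded operator from $\mathcal W$ to $\mathcal R$. By Fubini's theorem, for each fixed $\xi$,

$$Sw=T\big(\overline{e_\xi}\;\overline T(e_\xi\,q\,w)\big). \tag{5}$$

We shall find $w\in1+\mathcal R$ such that $w-Sw$ does not depend on $x$.

*Step 1: reduction to a finite system.* By Lemma 1 and compactness, there are a continuous partition of unity $\chi_1,\dots,\chi_n\ge0$ on $M$ and points $x_1,\dots,x_n$ such that

$$\|k_x-k_{x_i}\|_{L^1}\le\tfrac12\qquad\text{whenever }\chi_i(x)\ne0.$$

Put $\ell_i=L_{k_{x_i}}:\mathcal W\to A$, and define

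$$Ew=Sw-\sum_i\chi_i\,\ell_i(w)=\sum_i\chi_i(x)\,L_{k_x-k_{x_i}}w.$$

By Lemma 2, $E$ maps $\mathcal W$ into $\mathcal R$ with norm at most $\frac12$. Hence

$$w_j=\sum_{m\ge0}E^m\chi_j\in\chi_j+\mathcal R$$

is well defined and satisfies $w_j-Ew_j=\chi_j$. It follows that

$$w_j-Sw_j=\sum_i\chi_i\,P_{ij},\qquad\text{where } P_{ij}=\delta_{ij}-\ell_i(w_j). \tag{6}$$

*Step 2: Cramer's rule.* The matrix $P$ has entries in the commutative ring $\mathbb C\oplus A$, and it equals the identity modulo the ideal $A$. Set

$$D=\det P,\qquad (c_1,\dots,c_n)^{\mathsf T}=\operatorname{adj}(P)\,(1,\dots,1)^{\mathsf T},$$

where $\operatorname{adj}$ denotes the adjugate. Then $\sum_jP_{ij}c_j=D$ for every $i$. Reducing modulo $A$ shows that $c_j\in1+A$. Since $\sum_j\chi_j=1$, we obtain

$$w:=\sum_jc_jw_j\in1+\mathcal R.$$

The $c_j$ depend only on $\xi$, so multiplication by them commutes with $S$. Thus (6) gives

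$$w-Sw=\sum_i\chi_i\sum_jP_{ij}c_j=D.$$

We never divide by $D$, so its zeros cause no difficulty.

*Step 3: the equation.* Fix $\xi$ and put $v=\overline T(e_\xi qw)$. The function $w(\cdot,\xi)$ is bounded, so $|v|$ is at most a constant times $H$. By Lemma 1, $v\in L^2(M)$. By (5) and Step 2,

$$w=D(\xi)+T(\overline{e_\xi}\,v).$$

Now (3) gives $w\in H^1(M)$, $\bar\partial w=\overline{e_\xi}\,v$ and $\partial v=e_\xi qw$. Since $\Phi_\xi$ is holomorphic on $X$, the function $u=e^{\Phi_\xi}w$ lies in $H^1(M)$ and satisfies

$$\bar\partial u=e^{\Phi_\xi}\,\overline{e_\xi}\,v=e^{\overline{\Phi_\xi}}\,v,\qquad 
\partial\bar\partial u=e^{\overline{\Phi_\xi}}\,e_\xi\,qw=qu.\qquad\square$$

## 5. Proof of the Theorem

Put $Q=q_1-q_2$, and let $f$ be any nonconstant holomorphic function on $X$. Apply Proposition 3 to $q_1$ and to $\overline{q_2}$, obtaining $w$ and $\tilde w$ in $1+\mathcal R$. For every $\xi\in\mathbb C^2$, the functions

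$$u_1=e^{\Phi_\xi}\,w(\cdot,\xi),\qquad u_2=\overline{e^{\Phi_{-\xi}}\,\tilde w(\cdot,-\xi)}=e^{-\overline{\Phi_\xi}}\;\overline{\tilde w(\cdot,-\xi)}$$

are $H^1$ solutions for $q_1$ and $q_2$ respectively.

Since $\overline{\widehat F(-\xi)}=\widehat{\overline F}(\xi)$, the function $\overline{\tilde w(x,-\xi)}$ also belongs to $1+\mathcal R$. Therefore $u_1u_2=e_\xi\,(1+r)$ with $r\in\mathcal R$. Identity (1) becomes

$$\int_MQ(x)\,e_\xi(x)\,dx=-\int_MQ(x)\,e_\xi(x)\,r(x,\xi)\,dx\qquad\text{for all }\xi\in\mathbb C^2.$$

The left side is $\widehat\mu(\xi)$, where $\mu$ is the push-forward of $Q\,dx$ under $\gamma$. The right side belongs to $A$ by (4). By uniqueness of the Fourier transform, $\mu$ has a density in $L^1(\mathbb C^2)$. But $\mu$ is carried by the parabola $\{\zeta_2=\zeta_1^2\}$, which has Lebesgue measure zero. Hence $\mu=0$.

Evaluating $\widehat\mu$ at $\xi=(1,0)$ gives

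$$\int_MQ\,e^{f-\bar f}\,dx=0. \tag{7}$$

Evaluating at $\xi=0$ gives $\int_MQ\,dx=0$. So (7) holds for every holomorphic function $f$ on $X$, including the constants.

The linear span of the functions $e^{f-\bar f}$ is a subalgebra of $C(M)$ that contains $1$ and is closed under conjugation. It also separates points. Indeed, given $x\ne y$, choose $f$ with $f(x)\neq f(y)$ and scale it so that $f(x)-f(y)=i\pi/2$. The values of $e^{f-\bar f}$ at $x$ and $y$ then have ratio $-1$.

By the Stone–Weierstrass theorem, this span is dense in $C(M)$. By (7), the finite measure $Q\,dx$ annihilates $C(M)$. Thus $Q=0$, and $V_1=V_2$ almost everywhere. $\blacksquare$

**Remark (planar domains).** Let $\Omega\subset\mathbb C$ be a bounded Lipschitz domain. The proof applies as written with $M=\overline\Omega$, $X=\mathbb C$ and $K(x,y)=1/(\pi(x-y))$, since boundary regularity is then needed only to define the Cauchy data and obtain (1). The single function $f(z)=z$ suffices, because $\widehat\mu(\xi_1,0)$ is already the Fourier transform of $Q$. This recovers the uniqueness theorems of [6] and [8], without their assumption on the Dirichlet spectrum.

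## References

[1] G. Alessandrini, *Stable determination of conductivity by boundary measurements*, Appl. Anal. 27 (1988), 153–172.

[2] E. Blåsten, O. Yu. Imanuvilov and M. Yamamoto, *Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials*, Inverse Probl. Imaging 9 (2015), 709–723.

[3] E. Blåsten, L. Tzou and J.-N. Wang, *Uniqueness for the inverse boundary value problem with singular potentials in 2D*, Math. Z. 295 (2020), 1521–1535.

[4] A. L. Bukhgeim, *Recovering a potential from Cauchy data in the two-dimensional case*, J. Inverse Ill-Posed Probl. 16 (2008), 19–33.

[5] A. P. Calderón, *On an inverse boundary value problem*, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65–73.

[6] C. I. Cârstea and J.-N. Wang, *Uniqueness for the inverse Schrödinger problem in the plane with $L^p$ potentials, $p>1$*, arXiv:2609.28046 (2026).

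[7] C. Fefferman, *Inequalities for strongly singular convolution operators*, Acta Math. 124 (1970), 9–36.

[8] A. Feizmohammadi, *The planar Calderón problem for $L^p$ potentials*, arXiv:2609.28047 (2026).

[9] O. Forster, *Lectures on Riemann Surfaces*, Graduate Texts in Mathematics 81, Springer, 1981.

[10] C. Guillarmou and L. Tzou, *Calderón inverse problem with partial data on Riemann surfaces*, Duke Math. J. 158 (2011), 83–120.

[11] O. Yu. Imanuvilov and M. Yamamoto, *Inverse boundary value problem for linear Schrödinger equation in two dimensions*, arXiv:1208.3775 (2012).

[12] Y. Ma, *The Calderón problem in the $L^p$ framework on Riemann surfaces*, arXiv:2007.06523 (2020).

[13] A. I. Nachman, *Global uniqueness for a two-dimensional inverse boundary value problem*, Ann. of Math. 143 (1996), 71–96.

[14] E. Schmidt, *Zur Theorie der linearen und nichtlinearen Integralgleichungen. II*, Math. Ann. 64 (1907), 161–174.

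[15] Z. Sun and G. Uhlmann, *Recovery of singularities for formally determined inverse problems*, Comm. Math. Phys. 153 (1993), 431–445.
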